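\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Koro}[Theo]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\operatorname{Hom}^{\bullet}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Df}{\operatorname{Def}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sq}{\rightsquigarrow}

\begin{document}

\begin{center}
{\Large\bf Tilting objects for invertible polynomials,\\[2pt]
from cyclic words and cohomological approximations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
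\end{center}
\medskip

\begin{abstract}
We prove that the category of maximally graded matrix factorisations of every invertible polynomial has a full strong exceptional collection, and hence a tilting object. This confirms a conjecture of Takahashi and of Lekili and Ueda. The case left open by earlier work is that of loop polynomials in at least four variables. For loops we give an explicit collection, indexed by cyclic words, and compute its Cartan matrix. When the number of variables is odd, it consists of twisted coordinate rings of linear subspaces. When the number is even, two families of these objects are mutated along cohomological approximations.
\end{abstract}

\section{Introduction}

A tilting object identifies a triangulated category with the derived category of an algebra, and so opens it to the methods of representation theory. Graded singularity categories need not have tilting objects. For one large class of hypersurfaces, however, mirror symmetry has led to the expectation that they always do.

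This is the class of \emph{invertible polynomials} of Berglund and H\"ubsch \cite{BH}. They are the weighted homogeneous polynomials with an isolated critical point that have as many monomials as variables and an invertible matrix of exponents. As usual, monomials $x_ix_j$ with $i\ne j$ are excluded. By Kreuzer and Skarke \cite{KS}, they are, up to rescaling, the sums in disjoint sets of variables of
\[
\begin{array}{lll}
\text{chains:} & x_1^{a_1}x_2+\dots+x_{n-1}^{a_{n-1}}x_n+x_n^{a_n}, & n\ge 1,\\[2pt]
\text{loops:} & x_1^{a_1}x_2+\dots+x_{n-1}^{a_{n-1}}x_n+x_n^{a_n}x_1, & n\ge 2,
\end{array}
\]
with all $a_i\ge2$. We take this description as the definition over an arbitrary field $k$. An invertible polynomial $w$ has a finest grading for which it is homogeneous. Let $\T_w$ be the homotopy category of matrix factorisations of $w$ with this grading. Homological mirror symmetry predicts that $\T_w$ is the Fukaya--Seidel category of the polynomial $w^T$ with transposed matrix of exponents. In this context the following conjecture arose.

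\medskip
\emph{For every invertible polynomial $w$, the category $\T_w$ has a full strong exceptional collection. In particular, it has a tilting object.}
\medskip

The conjecture goes back to Takahashi (see \cite{Tak,ET} and the account in \cite{FKK}). The version for tilting objects was formulated by Lekili and Ueda \cite{LU}.

Several cases are known. Sums of powers were treated by Futaki and Ueda \cite{FU}, polynomials in two variables by Habermann and Smith \cite{HS}, and polynomials in at most three variables by Kravets \cite{Kr}. Hirano and Ouchi \cite{HO} proved the conjecture for all chains. Favero, Kaplan and Kelly \cite{FKK} constructed a full exceptional collection for every invertible polynomial, and obtained a strong one when each weight of $w^T$ divides its degree. To our knowledge, the conjecture has remained open for the other loops in four or more variables. A small instance is $x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^3x_1$, whose transpose has weights $9,7,8,5$ and degree $23$.

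The purpose of this article is to prove the conjecture in full. One step, for loops in an even number of variables, is related to an idea of Hu, Koenig and Xi \cite{HKX}. They consider all morphisms twisted by auto-equivalences at once, as a Yoneda algebra, and they exchange a direct summand along a triangle whose maps are approximations in all relevant degrees. Their aim is to obtain derived equivalences between two Yoneda algebras. Here the same kind of exchange serves to remove the part of a Yoneda algebra that lies in non-zero degrees. Their theorem itself is not needed.

For a loop, the construction has four steps.

\begin{enumerate}
\item The building blocks are the coordinate rings $O_J$ of the coordinate subspaces contained in the hypersurface, together with their twists. Such objects already appear in \cite{FU,HS,Kr,HO}. We compute all twisted morphisms between them. The answer is governed by addition in a cyclic number system with bases $-a_1,\dots,-a_n$.

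\item We select the twists by means of cyclic words that avoid three patterns of length two. Between the selected objects, a morphism of non-zero degree requires a carry in this number system. The forbidden patterns force such a carry to recur at every second place of the cycle. For odd $n$ this is impossible, and we obtain a strong exceptional collection.

\item For even $n$ there are two objects too many, and there are two families of unwanted morphisms. We mutate the sources of one family along right cohomological approximations, and the targets of the other family along left cohomological approximations. The two approximating objects are then discarded.

\item A rewriting procedure, which pushes forbidden patterns around the cycle until they disappear, shows that the collection is full.
\end{enumerate}

Chains and sums cause no further difficulty, and we arrive at the main result.

\begin{Theo}\label{main}
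Let $w$ be an invertible polynomial over a field $k$. Assume that the Jacobian algebra of $w$ is finite dimensional, as is always the case in characteristic zero. Then $\T_w$ has a full strong exceptional collection $T_1,\dots,T_\mu$ such that $\dim_k\Hom(T_i,T_j)\le1$ for all $i,j$. If $w$ is a loop, then $\mu=a_1\cdots a_n$.
\end{Theo}

For loops, the objects and the dimensions are listed in Theorem \ref{loop}. Tilting theory \cite{Bo,Ke} gives the following consequence.

\begin{Koro}
Under the assumptions of Theorem \ref{main}, the object $T=T_1\oplus\dots\oplus T_\mu$ is tilting, and $\T_w$ is triangle equivalent to the bounded derived category of the finite dimensional algebra $\End(T)$, whose quiver has no oriented cycles.
\end{Koro}

Section \ref{prelim} fixes notation and collects facts on singularity categories, approximations and carries. Section \ref{loops} treats loops and contains the new results. Section \ref{general} deals with chains and sums and completes the proof of Theorem \ref{main}. Section \ref{examples} gives two examples, the second of which shows that the mutation step is needed.

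\section{Preliminaries}\label{prelim}

\subsection{Conventions}

In a triangulated $k$-category we write $\HH(X,Y)=\bigoplus_{p\in\Z}\Hom(X,Y[p])$. The formula $\HH(X,Y)=k$ means that this space is one-dimensional and lies in degree zero. A sequence $T_1,\dots,T_\mu$ is a \emph{strong exceptional collection} if $\HH(T_i,T_i)=k$, if $\HH(T_i,T_j)=0$ for $i>j$, and if all $\HH(T_i,T_j)$ lie in degree zero.

An object is \emph{generated} by a set of objects if it belongs to the smallest thick subcategory containing the set. A collection is \emph{full} if it generates every object. In our categories all spaces $\HH(X,Y)$ are finite dimensional. The triangulated hull of an exceptional collection is then admissible, hence thick \cite{Bo}, so this is the usual notion of fullness.

We say that $X$ is \emph{filtered} by $X_1,\dots,X_r$ if it is an iterated extension of these objects, each used once. In this case each of $X,X_1,\dots,X_r$ is generated by the others.

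The standard basis of $\Z^n$ is $e_1,\dots,e_n$, and $e_K=\sum_{i\in K}e_i$. The symbol $[i\in K]$ equals $1$ if $i\in K$ and $0$ otherwise. Intervals are intervals of integers.

\subsection{Graded singularity categories}

Let $w\in S=k[x_1,\dots,x_n]$ be as in Theorem \ref{main}, and put $R=S/(w)$. Let $L$ be the abelian group generated by $\vec x_1,\dots,\vec x_n,\vec c$, with one relation $\sum m_i\vec x_i=\vec c$ for each monomial $\prod x_i^{m_i}$ of $w$. Then $S$ and $R$ are $L$-graded, with $\deg x_i=\vec x_i$. Twists are defined by $M(\vec l\,)_{\vec m}=M_{\vec l+\vec m}$.

We use the following standard facts \cite{Ei,Bu,Or}; see \cite{BFK} for general grading groups.
\begin{itemize}
\item $\T_w$ is equivalent to the singularity category $D^b(\operatorname{mod}^LR)/K^b(\operatorname{proj}^LR)$. Thus finitely generated graded modules define objects of $\T_w$, short exact sequences define triangles, and modules of finite projective dimension become zero.
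\item The functors $(\vec c\,)$ and $[2]$ are isomorphic on $\T_w$.
\item For graded modules $M,N$ and $p>\dim R$, we have $\Hom_{\T_w}(M,N(\vec l\,)[p])\simeq\Ext^p_R(M,N)_{\vec l}$.
\end{itemize}

The next lemma is also well known (compare \cite{Dy}).

\begin{Lem}\label{residue}
The objects $k(\vec l\,)$, $\vec l\in L$, generate $\T_w$.
\end{Lem}

\begin{proof}
Differentiating the equation $d^2=w$ shows that the partial derivatives of $w$ act as zero on $\T_w$. Hence so do $x_1^N,\dots,x_n^N$ for large $N$. Taking cones successively, we see that every object $X$ is a direct summand of the Koszul complex of $x_1^N,\dots,x_n^N$ on $X$. The cohomology of this complex has finite length.
\end{proof}

\subsection{Cohomological approximations}

Following \cite{HKX}, a morphism $Z'\to X$ with $Z'\in\add(Z)$ is a \emph{right cohomological $\add(Z)$-approximation}, with respect to all degrees, if $\HH(Z,Z')\to\HH(Z,X)$ is surjective. Left approximations are defined dually. We need the exchange of summands only in the following orthogonal situation, where it is a mutation in the sense of \cite{Bo}.

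\begin{Lem}\label{exchange}
$(1)$ Let $Z\to X_s\to X'_s\to Z[1]$ be a family of triangles with $\HH(Z,X_s')=0=\HH(X_s,Z)$ for all $s$. Then $Z\to X_s$ is a right cohomological $\add(Z)$-approximation, and $\HH(X'_s,X'_t)\simeq\HH(X_s,X_t)$ for all $s,t$.

$(2)$ Let $Y_s'\to Y_s\to Z\to Y_s'[1]$ be a family of triangles with $\HH(Y_s',Z)=0=\HH(Z,Y_s)$ for all $s$. Then $Y_s\to Z$ is a left cohomological $\add(Z)$-approximation, and $\HH(Y'_s,Y'_t)\simeq\HH(Y_s,Y_t)$ for all $s,t$.
\end{Lem}

\begin{proof}
In (1), the long exact sequences give $\HH(Z,Z)\simeq\HH(Z,X_s)$ and $\HH(X_s',X_t')\simeq\HH(X_s,X_t')\simeq\HH(X_s,X_t)$. Part (2) is dual.
\end{proof}

\subsection{Carries}

Let $n\ge2$ and $a_1,\dots,a_n\ge2$. Indices are called \emph{sites} and are read modulo $n$. Put $\rho_i=a_ie_i+e_{i+1}\in\Z^n$. These vectors are linearly independent, as their determinant is $a_1\cdots a_n-(-1)^n$. The equation $\delta=\sum\kappa_i\rho_i$ says that
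\begin{equation}\label{carry}
\delta_i=a_i\kappa_i+\kappa_{i-1}\qquad\text{for all } i.
\end{equation}
We think of $\kappa_i$ as a carry from site $i$ to site $i+1$.

\begin{Lem}\label{digits}
Let $\delta,\kappa\in\Z^n$ satisfy \eqref{carry}.

$(1)$ Suppose that $-a_i\le\delta_i\le a_i-1$ for all $i$. Then $|\kappa_i|\le1$ for all $i$. If $\kappa_i=1$, then $(\kappa_{i-1},\delta_i)=(-1,a_i-1)$. If $\kappa_i=-1$, then $(\kappa_{i-1},\delta_i)$ is $(0,-a_i)$ or $(1,1-a_i)$.

$(2)$ Suppose that $0\le\delta_i\le a_i$ for all $i$, and that $\delta_{i+1}=0$ whenever $\delta_i=a_i$. Then $\delta=0$.
\end{Lem}

\begin{proof}
Let $m=\max|\kappa_i|$.

(1) Assume $m\ge2$. If $\kappa_i=m$, then $\delta_i\ge(a_i-1)m>a_i-1$, which is excluded. So all entries of $\kappa$ are at most $m-1$, and $\kappa_i=-m$ for some $i$. Then $\delta_i\le-(a_i-1)m-1<-a_i$, which is excluded too. Thus $m\le1$, and the remaining assertions can be read off from \eqref{carry}.

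(2) Assume $m\ge1$. If $\kappa_i=-m$, then $\delta_i<0$. So all entries of $\kappa$ are at least $1-m$, and $\kappa_i=m$ for some $i$. Then $\delta_i\ge(a_i-1)m+1$. This forces $m=1$ and $\delta_i=a_i$. But now $\delta_{i+1}=a_{i+1}\kappa_{i+1}+1\ne0$, a contradiction.
\end{proof}

\section{Tilting objects for loops}\label{loops}

Throughout this section $w=\sum_{i\in\Z/n}x_i^{a_i}x_{i+1}$ is a loop, and $a=(a_1,\dots,a_n)$. For $u\in\Z^n$ we define an auto-equivalence of $\T_w$ by
\[
X\tw u=X\Big(-\sum u_i\vec x_i\Big)\Big[\sum u_i\Big].
\]
Note that $X\tw{u+\rho_i}\simeq X\tw u[a_i-1]$.

A set $J$ of sites is \emph{independent} if it contains no two consecutive sites. In this case $O_J=S/(x_i: i\notin J)$ is an $R$-module. In particular $O_\emptyset=k$. If $J\subseteq C$ are independent sets, then the Koszul complex of the $x_i$, $i\in C\setminus J$, on $O_C$ resolves $O_J$. Its brutal truncations show that
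\begin{equation}\label{koszul}
O_J\tw u\ \text{ is filtered by the objects }\ O_C\tw{u+e_K},\quad K\subseteq C\setminus J.
\end{equation}
The two end terms of this complex give morphisms
\begin{equation}\label{ends}
O_C\tw u\lra O_J\tw u\qquad\text{and}\qquad O_J\tw u\lra O_C\tw{u+e_{C\setminus J}}.
\end{equation}
The cone of the first is filtered by the terms with $K\ne\emptyset$. The cocone of the second is filtered by the terms with $K\ne C\setminus J$.

\subsection{The collection}

A \emph{word} is a sequence $W=(W_i)_{i\in\Z/n}$ with $W_i\in\{1,\dots,a_i\}\cup\{*\}$ such that $J(W)=\{i: W_i=*\}$ is independent. At site $i$, the letters $1,\dots,a_i-1$ are called \emph{low}, and the letter $a_i$ is called \emph{top}. We put
\[
E_W=O_{J(W)}\tw u,\qquad\text{where } u_i=W_i \text{ if } W_i\ne*, \text{ and } u_i=a_i\text{ if }W_i=*.
\]
The word $W$ has an \emph{ascent at $i$} if $W_{i-1}$ is low and $W_i$ is top. It has a \emph{descent at $i$} if $W_{i-1}$ is top and $W_i=1$. Ascents and descents are called \emph{defects}, and a word without defects is \emph{admissible}.

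For words $A$ and $B$ we write $A\sq B$ if, for every $i$, the pair $(A_i,B_i)$ is one of
\[
(*,*),\quad (*,a_i),\quad (a_i-1,*),\quad (t,t),\quad (t,t+1),
\]
where $t$ is a number and the last possibility is not allowed when $A_{i-1}=B_{i-1}=*$. Order the letters at site $i$ by $1<\dots<a_i-1<*<a_i$. Then $A\sq B$ implies $A_i\le B_i$ for all $i$.

If $n$ is odd, let $\W$ be the set of admissible words, and put $T_W=E_W$ for $W\in\W$.

Suppose that $n$ is even. The set $P$ of odd sites and the set $Q$ of even sites are the two \emph{parity classes}. Let $C$ be a parity class. Define $b^C\in\Z^n$ by $b_i^C=a_i-1$ for $i\in C$ and $b^C_i=1$ for $i\notin C$. For $J\subseteq C$, let $X(J)$ be the word with stars on $J$ and top letters elsewhere. Let $Y^C(J)$ be the word with stars on $J$ and letters $b_i^C$ elsewhere. These words are admissible, and
\[
E_{X(J)}=O_J\tw a,\qquad E_{Y^C(J)}=O_J\tw{b^C+e_J}.
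\]
We single out the two disjoint families
\[
\mathcal X=\{X(J): J\subseteq Q\},\qquad \mathcal Y=\{Y^P(J): J\subseteq P\},
\]
and their members $X_0=X(Q)$ and $Y_0=Y^P(P)$. The admissible words outside $\mathcal X\cup\mathcal Y$ are called \emph{ordinary}. Let $\W$ be the set of admissible words other than $X_0$ and $Y_0$. For ordinary $W$ put $T_W=E_W$. For the remaining $W\in\W$ define $T_W$ by completing the morphisms \eqref{ends} to triangles
\begin{align}
E_{X_0}\lra E_W\lra T_W\lra E_{X_0}[1]&\qquad(W\in\mathcal X),\label{triX}\\
T_W\lra E_W\lra E_{Y_0}\lra T_W[1]&\qquad(W\in\mathcal Y).\label{triY}
\end{align}

\begin{Theo}\label{loop}
The set $\W$ has $a_1\cdots a_n$ elements. The objects $T_W$, $W\in\W$, form a full strong exceptional collection in $\T_w$, for any total order refining the letterwise order. More precisely, for $A,B\in\W$,
\[
\HH(T_A,T_B)=\begin{cases}k&\text{if } A\sq B\text{ and the pair }(A,B)\text{ is not cancelled},\\ 0&\text{otherwise}.\end{cases}
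\]
Here a pair $(A,B)$ is called \emph{cancelled} if $n$ is even and either $B\in\mathcal X$ and $A\sq X_0$, or $A\in\mathcal Y$ and $Y_0\sq B$.
\end{Theo}

The proof occupies the rest of this section. We begin with the count.

\begin{Lem}\label{count}
There are $a_1\cdots a_n+1+(-1)^n$ admissible words.
\end{Lem}

\begin{proof}
Divide the letters into three classes: low, star and top. The number of letters of a given class at site $i$ that may follow a letter of a given class is recorded in the matrix
\[
M_i=\begin{pmatrix}a_i-1&1&0\\ a_i-1&0&1\\ a_i-2&1&1\end{pmatrix},
\]
whose rows are indexed by the class of the preceding letter. So we need the trace of $M_1\cdots M_n$. Let $f_1,f_2,f_3$ be the standard column vectors. Their sum is an eigenvector of $M_i$ with eigenvalue $a_i$. Modulo this sum, $M_if_2=-f_2$ and $M_if_3=f_2+f_3$. Hence the $M_i$ are simultaneously triangular, with diagonal entries $a_i,-1,1$.
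\end{proof}

\subsection{Twisted morphisms between coordinate subspaces}

Let $I$ and $J$ be independent sets and let $u,v\in\Z^n$. A \emph{solution} for the pair $(O_I\tw u,O_J\tw v)$ consists of vectors $\varepsilon,\kappa\in\Z^n$ such that
\[
\begin{array}{ll}
\varepsilon_i\in[1-a_i,0]&\text{if } i\in I\cap J,\\
\varepsilon_i=0&\text{if } i\in I\setminus J\text{ or } i-1\in I\cap J,\\
\varepsilon_i=1&\text{if } i\in J\setminus I,\\
\varepsilon_i\in\{0,1\}&\text{at all other sites},
\end{array}
\]
and such that $\delta:=v-u-\varepsilon$ and $\kappa$ satisfy \eqref{carry}. Its \emph{degree} is
\[
-\sum_{i\in I\cap J}\varepsilon_i-\sum_i(a_i-1)\kappa_i.
\]

\begin{Prop}\label{hom}
The dimension of $\Hom(O_I\tw u,O_J\tw v[p])$ is the number of solutions of degree $p$.
\end{Prop}

\begin{proof}
Write $w=\sum_{i\notin I}x_iw_i$ with homogeneous $w_i$. Applying $\Hom_R(-,O_J)$ to Tate's free resolution of $O_I$ over $R$ \cite{Tate} gives the complex
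\[
O_J\otimes\Lambda(\theta_i: i\notin I)\otimes k[\tau],\qquad
d=\sum_{i\notin I}x_i\theta_i+\tau\sum_{i\notin I}w_i\frac{\partial}{\partial\theta_i}.
\]
Here $\theta_i$ has cohomological degree $1$ and internal degree $-\vec x_i$, and $\tau$ has cohomological degree $2$ and internal degree $-\vec c$. Let $F$ be the complex obtained by inverting $\tau$. Then
\[
\Hom_{\T_w}(O_I,O_J(\vec l\,)[q])\simeq H^q(F)_{\vec l}.
\]
Indeed, this holds for large $q$, and both sides are unchanged when $(q,\vec l\,)$ is replaced by $(q+2,\vec l-\vec c\,)$.

Put $H=J\setminus I$ and $\theta_H=\prod_{i\in H}\theta_i$. The monomials of $F$ that are divisible by some $x_i$ with $i\in H$, or are not divisible by $\theta_H$, span a subcomplex. The quotient is
\[
F'=O_{I\cap J}\otimes\theta_H\Lambda(\theta_i: i\notin I\cup J)\otimes k[\tau^{\pm1}].
\]
Filter both complexes by powers of $\tau$. This filtration is finite in each cohomological degree. On the associated graded complexes, $F\to F'$ is a quasi-isomorphism, because the $x_i$ with $i\in H$ form a regular sequence on $O_J$ and the other $x_i$ with $i\notin I$ act as zero. Hence $H(F)\simeq H(F')$.

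For $i\notin I\cup J$, the element $w_i$ acts on $O_{I\cap J}$ in the same way as
\[
\partial w/\partial x_i=x_{i-1}^{a_{i-1}}+a_ix_i^{a_i-1}x_{i+1}.
\]
As $a_i\ge2$, it acts as $x_{i-1}^{a_{i-1}}$ if $i-1\in I\cap J$, and as zero otherwise. Moreover, $j\in I\cap J$ implies $j+1\notin I\cup J$. So $F'$ is a Koszul complex on the regular sequence $(x_j^{a_j})_{j\in I\cap J}$, tensored with a complex with zero differential. Its cohomology therefore has the basis
\[
\tau^r\prod_{i\in I\cap J}x_i^{-\varepsilon_i}\prod_{i\notin I}\theta_i^{\varepsilon_i},
\]
where $r\in\Z$ and $\varepsilon$ satisfies the four conditions above.

Such a basis element has internal degree $-\sum(v_i-u_i)\vec x_i$ if and only if $\sum\delta_i\vec x_i=r\vec c$ in $L$. By the presentation of $L$, this means that $\delta=\sum\kappa_i\rho_i$ and $r=\sum\kappa_i$ for some $\kappa$, which is then unique. Its cohomological degree is $2r+\sum_{i\notin I}\varepsilon_i$. Subtracting $\sum(v_i-u_i)=\sum\varepsilon_i+\sum(a_i+1)\kappa_i$ gives the degree of the solution $(\varepsilon,\kappa)$.
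\end{proof}

Now let $A$ and $B$ be admissible words, and consider a solution for $(E_A,E_B)$. With $s$ and $t$ denoting numbers, the possibilities at site $i$ are as follows.
\begin{equation}\label{table}
\begin{array}{c|cccc}
(A_i,B_i)&(*,*)&(*,t)&(s,*)&(s,t)\\ \hline
\delta_i&-\varepsilon_i&t-a_i&a_i-1-s&t-s-\varepsilon_i\\
\text{range}&[0,a_i-1]&[1-a_i,0]&[-1,a_i-2]&[-a_i,a_i-1]
\end{array}
\end{equation}
In the last column $\varepsilon_i\in\{0,1\}$, and $\varepsilon_i=0$ if $A_{i-1}=B_{i-1}=*$. The forbidden patterns have been chosen to make the next lemma true.

\begin{Lem}\label{local}
$(1)$ If $\delta_i=-a_i$, then $(A_i,B_i)=(a_i,1)$, and $(A_{i-1},B_{i-1})$ has one of the forms $(*,\mathrm{low})$, $(\mathrm{top},\mathrm{low})$, $(\mathrm{top},*)$. In particular $\delta_{i-1}<0$.

$(2)$ If $\delta_i=a_i-1$ and $\delta_{i-1}<0$, then $(A_i,B_i)=(*,*)$.
\end{Lem}

\begin{proof}
(1) By \eqref{table} we have $(A_i,B_i)=(a_i,1)$ and $\varepsilon_i=1$. So $A_{i-1}$ and $B_{i-1}$ are not both stars. Since $A$ has no ascent, $A_{i-1}$ is not low. Since $B$ has no descent, $B_{i-1}$ is not top. This leaves the three listed forms, and each gives $\delta_{i-1}<0$.

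(2) Otherwise $(A_i,B_i)=(1,a_i)$ by \eqref{table}. By admissibility, $A_{i-1}$ is then low or a star, and $B_{i-1}$ is top or a star. All four combinations give $\delta_{i-1}\ge0$.
\end{proof}

\begin{Prop}\label{words}
Let $A$ and $B$ be admissible. If $n$ is even, assume that $(A,B)$ is not of the form $(X(I),Y^C(J))$ with $C$ a parity class and $I,J\subseteq C$. Then $\HH(E_A,E_B)=k$ if $A\sq B$, and $\HH(E_A,E_B)=0$ otherwise.
\end{Prop}

\begin{proof}
By \eqref{table}, a solution with $\kappa=0$ exists if and only if $A\sq B$. It is then unique and has degree zero. It remains to exclude solutions with $\kappa\ne0$.

Consider such a solution. Lemma \ref{digits}(1) applies, and shows that $\kappa$ has an entry $-1$. Let $i$ be any site with $\kappa_i=-1$. There are two cases.

Suppose that $\kappa_{i-1}=0$. Then $\delta_i=-a_i$. By Lemma \ref{local}(1) we have $(A_i,B_i)=(a_i,1)$ and $\kappa_{i-2}=\delta_{i-1}<0$. Thus $\kappa_{i-2}=\delta_{i-1}=-1$. In the three forms listed in that lemma, $A_{i-1}$ is top or a star, and $\delta_{i-1}=-1$ forces $B_{i-1}\in\{a_{i-1}-1,*\}$.

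Suppose that $\kappa_{i-1}=1$. Then $\kappa_{i-2}=-1$, so $\delta_{i-2}<0$, $\delta_{i-1}=a_{i-1}-1$ and $\delta_i=1-a_i$. Lemma \ref{local}(2) gives $A_{i-1}=B_{i-1}=*$. Hence $A_i$ and $B_i$ are numbers and $\varepsilon_i=0$, so again $(A_i,B_i)=(a_i,1)$.

In both cases $\kappa_{i-1}\ne-1$ and $\kappa_{i-2}=-1$. Therefore $n$ is even, and $C=\{j:\kappa_j\ne-1\}$ is a parity class. The letters found above show that $(A,B)=(X(I),Y^C(J))$ for some $I,J\subseteq C$, contrary to the assumption.
\end{proof}

For odd $n$, this proves the formula in Theorem \ref{loop}.

\subsection{Mutation for even $n$}

In this subsection $n$ is even. Put
\[
U_K=O_Q\tw{a+e_K}\quad(\emptyset\ne K\subseteq Q),\qquad
V_K=O_P\tw{b^P+e_K}\quad(K\subsetneq P).
\]
The symbols $U_K$ and $V_K$ are used only for $K$ in these ranges. By the remarks following \eqref{ends}, for $J\subsetneq Q$ the object $T_{X(J)}$ is filtered by the $U_K$ with $K\subseteq Q\setminus J$. For $J\subsetneq P$ the object $T_{Y^P(J)}$ is filtered by the $V_K$ with $K\supseteq J$. We need the following orthogonality relations.

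\begin{Lem}\label{orth}
$(1)$ If $A$ is admissible and $A\sq X_0$, then $\HH(E_A,U_K)=0$.

$(2)$ If $B$ is admissible and $Y_0\sq B$, then $\HH(V_K,E_B)=0$.

$(3)$ $\HH(V_{K'},U_K)=0=\HH(U_K,V_{K'})$.

$(4)$ Let $C$ be a parity class and $K,K'\subseteq C$. If $\HH(O_C\tw{a+e_K},O_C\tw{b^C+e_{K'}})\ne0$, then either $(K,K')=(\emptyset,C)$, or $(K,K')=(C,\emptyset)$ and all $a_i$ equal $2$.
\end{Lem}

\begin{proof}
In each case we assume that a solution exists and examine $\delta$.

(1) For $i\in Q$, either $A_i=a_i-1$ and $\delta_i=[i\in K]$, or $A_i=*$ and $\delta_i-[i\in K]\in[0,a_i-1]$. For $i\in P$ there are three possibilities. If $A_i=*$, then $\delta_i=0$. If $A_i=a_i-1$, then $A_{i-1}\ne*$ by the definition of $\sq$, and $\delta_i\in\{0,1\}$. If $A_i=a_i$, then $A_{i-1}=*$ by admissibility, so $\delta_i=0$.

Thus $0\le\delta_i\le a_i$ for all $i$. If $\delta_i=a_i$, then $i\in Q$ and $A_i=*$, so $A_{i+1}$ is top and $\delta_{i+1}=0$. Lemma \ref{digits}(2) gives $\delta=0$. This contradicts $K\ne\emptyset$.

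(2) For $i\in P$, either $B_i=a_i$ and $\delta_i=[i\notin K]$, or $B_i=*$ and $\delta_i-[i\notin K]\in[0,a_i-1]$. For $i\in Q$ there are three possibilities. If $B_i=*$, then $a_i=2$ and $\delta_i=0$. If $B_i=2$, then $B_{i-1}\ne*$ and $\delta_i\in\{0,1\}$. If $B_i=1$, then $B_{i-1}=*$ by admissibility, so $\delta_i=0$. As in (1), Lemma \ref{digits}(2) gives $\delta=0$. This contradicts $K\ne P$.

(3) For the pair $(V_{K'},U_K)$ we have $\delta_i=[i\notin K']$ on $P$ and $\delta_i=a_i-2+[i\in K]$ on $Q$. Lemma \ref{digits}(2) gives $\delta=0$, contradicting $K'\ne P$.

For the pair $(U_K,V_{K'})$ we have $\delta_i=[i\in K']-2$ on $P$ and $\delta_i=1-a_i-[i\in K]$ on $Q$. So $-a_i\le\delta_i<0$ for all $i$. By Lemma \ref{digits}(1) and \eqref{carry}, the entries of $\kappa$ are alternately $0$ and $-1$. Hence $\delta_i=-1$ on a whole parity class. If this class is $P$, then $K'=P$. If it is $Q$, then $K=\emptyset$. Both are excluded.

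(4) For $i\notin C$ we have $\delta_i=1-a_i$. For $i\in C$ we have
\[
\delta_i=[i\in K']-[i\in K]-1-\varepsilon_i\in[-2,a_i-1].
\]
Lemma \ref{digits}(1) applies. For $i\notin C$ it leaves two possibilities: either $(\kappa_{i-1},\kappa_i)=(1,-1)$, or $(\kappa_{i-1},\kappa_i)=(-1,0)$ and $a_i=2$.

If the first occurs at $i$, then $\kappa_{i-2}=-1$, so it occurs at $i-2$ and hence at all sites outside $C$. Then $\delta_i=a_i-1$ on $C$, which forces $(K,K')=(\emptyset,C)$. Otherwise the second occurs at all sites outside $C$. Then $\delta_i=-a_i$ on $C$, which forces $a_i=2$ on $C$ and $(K,K')=(C,\emptyset)$.
\end{proof}

\begin{Prop}\label{even}
The formula for $\HH(T_A,T_B)$ in Theorem \ref{loop} holds for even $n$.
\end{Prop}

\begin{proof}
A pair $(A,B)$ excluded in Proposition \ref{words} has $A\in\mathcal X$ if $C=Q$, and $B\in\mathcal Y$ if $C=P$. Moreover, in such a pair $A$ contains a top letter and $B$ contains the letter $1$. So Proposition \ref{words} applies if both words are ordinary, or if $A\in\mathcal Y$, or if $B\in\mathcal X$. This settles the case of two ordinary words. Six cases remain.

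\smallskip
\emph{Case 1: $A$ and $B$ lie in the same family.} Lemma \ref{orth}(1) for the word $X_0$ gives $\HH(E_{X_0},T_W)=0$ for $W\in\mathcal X\setminus\{X_0\}$. Also $\HH(E_W,E_{X_0})=0$, because $W\sq X_0$ fails. So Lemma \ref{exchange}(1) applies to the triangles \eqref{triX}. In the same way, Lemma \ref{orth}(2) shows that Lemma \ref{exchange}(2) applies to the triangles \eqref{triY}. Thus $\HH(T_A,T_B)\simeq\HH(E_A,E_B)$, and the pair is not cancelled.

\smallskip
\emph{Case 2: $A$ and $B$ lie in different families.} Lemma \ref{orth}(3) gives $\HH(T_A,T_B)=0$. This agrees with the formula. Indeed, $A\sq B$ is only possible if $A\in\mathcal Y$ and $a_i=2$ on $Q$, and then $A\sq X_0$.

\smallskip
\emph{Case 3: $A$ is ordinary and $B\in\mathcal X$.} If $A\sq X_0$, the space vanishes by Lemma \ref{orth}(1). Otherwise $\HH(E_A,E_{X_0})=0$, and \eqref{triX} gives $\HH(T_A,T_B)\simeq\HH(E_A,E_B)$.

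\smallskip
\emph{Case 4: $A\in\mathcal Y$ and $B$ is ordinary.} If $Y_0\sq B$, the space vanishes by Lemma \ref{orth}(2). Otherwise $\HH(E_{Y_0},E_B)=0$, and \eqref{triY} gives $\HH(T_A,T_B)\simeq\HH(E_A,E_B)$.

\smallskip
\emph{Case 5: $A\in\mathcal X$ and $B$ is ordinary.} A relation $W\sq B$ with $W\in\mathcal X$ would force $B\in\mathcal X$. So we must show that $\HH(T_A,E_B)=0$. If $B$ is not of the form $Y^Q(I)$, this follows from \eqref{triX} and Proposition \ref{words}.

If $B=Y^Q(I)$, then $E_B$ is filtered by the objects $O_Q\tw{b^Q+e_{K'}}$ with $I\subseteq K'\subseteq Q$. By Lemma \ref{orth}(4), $\HH(U_K,E_B)$ can be non-zero only if $I=\emptyset$ and all $a_i$ equal $2$. But then $B=(1,\dots,1)=Y^P(\emptyset)$ is not ordinary.

\smallskip
\emph{Case 6: $A$ is ordinary and $B\in\mathcal Y$.} The relation $A\sq Y_0$ would force $A\in\mathcal Y$. So if $A$ is not of the form $X(I)$ with $I\subseteq P$, then $\HH(E_A,E_{Y_0})=0$. In this case $\HH(T_A,T_B)\simeq\HH(E_A,E_B)$, which is given by Proposition \ref{words}.

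If $A=X(I)$ with $I\subseteq P$, then $I\ne\emptyset$ since $A$ is ordinary. So $E_A$ is filtered by objects $O_P\tw{a+e_K}$ with $K\ne P$, while $T_B$ is filtered by objects $V_{K'}$ with $K'\ne P$. Lemma \ref{orth}(4) gives $\HH(T_A,T_B)=0$. This agrees with the formula, as $A\sq B$ fails.
\end{proof}

Nothing has been lost by discarding $X_0$ and $Y_0$.

\begin{Lem}\label{recover}
The objects $T_W$, $W\in\W$, generate $E_A$ for every admissible word $A$.
\end{Lem}

\begin{proof}
Let $\N'$ be the thick subcategory that they generate. Note that
\begin{equation}\label{wrap}
a+e_Q-\sum_{i\in Q}\rho_i=b^P,\qquad a+e_P-\sum_{i\in P}\rho_i=b^Q.
\end{equation}
Induction on $|K|$, using the filtration of $T_{X(Q\setminus K)}$, shows that all $U_K$ lie in $\N'$. Taking $K=Q$ and using \eqref{wrap}, we get $O_Q\tw{b^P}\in\N'$.

Consider the vectors $u$ with $u_i=a_i-1$ on $P$ and $1\le u_i\le a_i$ on $Q$. We show by descending induction on $\sum u_i$ that $O_Q\tw u\in\N'$. For $u=b^P$ this has just been proved. For $u\ne b^P$ put $J=\{i\in Q: u_i=a_i\}$. Then $O_J\tw u$ is the object of an ordinary word, and \eqref{koszul} gives the induction step.

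By \eqref{koszul} again, $E_{Y^P(\emptyset)}=k\tw{b^P}$ lies in $\N'$. The triangles \eqref{triY} now give first $E_{Y_0}\in\N'$, and then $E_W\in\N'$ for all $W\in\mathcal Y$.

Thus $\N'$ contains $E_W$ for every word $W$ without top letters. The same descending induction, with $P$ and $Q$ interchanged and now without an exceptional vector, gives $O_P\tw{b^Q}\in\N'$. Hence $O_P\tw{a+e_P}\in\N'$ by \eqref{wrap}. For $K\subsetneq P$ the word $X(P\setminus K)$ is ordinary, so induction on $|K|$ gives $O_P\tw{a+e_K}\in\N'$. By \eqref{koszul}, $E_{X(\emptyset)}=k\tw a$ lies in $\N'$. The triangles \eqref{triX} give first $E_{X_0}\in\N'$, and then $E_W\in\N'$ for all $W\in\mathcal X$.
\end{proof}

\subsection{Generation}\label{generation}

Let $n\ge2$ be arbitrary again, and let $\N$ be the thick subcategory generated by the objects $E_W$ with $W$ admissible. We have to show that $\N=\T_w$.

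We write an arbitrary object $O_J\tw u$ as a \emph{string}, whose entry at site $i$ is $u_i$ if $i\notin J$ and $u_i^*$ if $i\in J$. Words are special strings, the letter $*$ standing for $a_i^*$. We identify strings with their objects, and display only the entries that vary. There are four rules.

\begin{itemize}
\item[(R1)] Adding $a_i$ at site $i$ and $1$ at site $i+1$ changes a string only by a shift.

\item[(R2)] Suppose that sites $i-1$ and $i+1$ are unstarred. Each of the three strings with entry $t^*$, $t$, $(t+1)^*$ at site $i$ is generated by the other two.

\item[(R3)] Suppose that site $i-1$ is unstarred, and let $t\in\Z$. Each of the following strings, displayed at sites $i$ and $i+1$, is generated by the others:
\[
(1,t),\ \dots,\ (a_i-1,t),\quad (a_i,t+1),\quad (*,t),\quad (*,t+1).
\]

\item[(R4)] Suppose that $n\ge3$ and that sites $i-1$ and $i+2$ are unstarred, and let $t\in\Z$. Each of the following strings, displayed at sites $i$ and $i+1$, is generated by the others:
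\[
(0,t^*),\ \dots,\ (a_i-1,t^*),\quad (*,t).
\]
\end{itemize}

Rule (R1) was noted at the beginning of this section, and (R2) is a special case of \eqref{koszul}.

For (R3), let $J$ be the set of starred sites of $(*,t)$. A suitable twist of $O_J/x_i^{a_i}O_J$ is filtered by shifts of $(0,t),\dots,(a_i-1,t)$. It is also the cone of a morphism between shifts of $(a_i^*,t)$ and $(0^*,t)$. Now apply (R1) to $(0,t)$ and $(0^*,t)$.

For (R4), let $J$ be the set of starred sites other than $i$ and $i+1$, and put
\[
M=R/(x_l: l\notin J\cup\{i,i+1\})=k[x_j: j\in J\cup\{i,i+1\}]/(x_i^{a_i}x_{i+1}).
\]
This is the quotient of $R$ by a regular sequence, so it is zero in $\T_w$. Its submodule $x_i^{a_i}M$ is isomorphic to $O_{J\cup\{i\}}(-a_i\vec x_i)$. The quotient by this submodule is filtered by the modules $O_{J\cup\{i+1\}}(-m\vec x_i)$ with $0\le m<a_i$. Twisting gives (R4).

\medskip
Let $\Df(W)$ be the set of sites at which the word $W$ has a defect. A defect at $i$ is called \emph{free} if $i+1\notin\Df(W)$.

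\begin{Lem}\label{move}
Let $n\ge3$, and let $W$ have a free defect at $i$. Then $W$ is generated by words $W'$ that differ from $W$ at most at sites $i$ and $i+1$ and satisfy
\[
\Df(W')\subseteq(\Df(W)\setminus\{i\})\cup\{i+2\}.
\]
If the defect is an ascent, then each $W'$ has fewer top letters than $W$. If it is a descent, then each $W'$ has fewer letters $1$ than $W$, and every ascent of $W'$ is an ascent of $W$.
\end{Lem}

\begin{proof}
Write $a'=a_{i+1}$. Let $l$ run through $[1,a_i-1]$ and $l'$ through $[2,a_i-1]$. As the defect is free, there are four cases.
\[
\begin{array}{l|l|l}
&(W_i,W_{i+1})&(W'_i,W'_{i+1})\\ \hline
\text{ascent}&(a_i,t),\ t\ge2&(l,t-1),\ (*,t-1),\ (*,t)\\
\text{ascent}&(a_i,*)&(l,*),\ (l,a'-1),\ (*,a'-1)\\
\text{descent}&(1,t),\ t<a'&(l',t),\ (a_i,t+1),\ (*,t),\ (*,t+1)\\
\text{descent}&(1,*)&(l',*),\ (a_i,*),\ (a_i,a'),\ (*,a')
\end{array}
\]
The first and third lines are instances of (R3).

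In the second line, (R1) turns $(a_i,*)$ into $(0,(a'-1)^*)$. By (R4), this is generated by the strings $(l,(a'-1)^*)$ and $(*,a'-1)$. Then (R2) is applied at site $i+1$.

In the fourth line, (R4) shows that $(1,*)$ is generated by $(0,*)$, the $(l',*)$ and $(*,a')$. Rule (R1) turns $(0,*)$ into $(a_i,(a'+1)^*)$. Then (R2) is applied at site $i+1$.

None of the listed words has a defect at $i$ or at $i+1$. The other assertions can also be read off from the table.
\end{proof}

We refer to this operation as \emph{moving} the defect at $i$.

\begin{Lem}\label{rewrite}
Every word with fewer than $n$ defects lies in $\N$.
\end{Lem}

\begin{proof}
Let $n=2$. A word with exactly one defect has $(W_i,W_{i+1})=(a_i,t)$ with $2\le t<a_{i+1}$, for some $i$. By (R3) it is generated by the words in the first line of the table above, and these are admissible.

Let $n\ge3$. We use induction on the number $d$ of defects, the case $d=0$ being clear. So let $W$ have $d$ defects, where $0<d<n$.

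\smallskip
\emph{Claim 1. If $W$ has a free defect at $i$ and a defect at $i+2$, then $W\in\N$.}

Moving the defect at $i$ produces only words with fewer defects.

\smallskip
\emph{Claim 2. If $W$ has an ascent at $i$ and a free descent at $i+1$, then $W\in\N$.}

At sites $i,i+1,i+2$ the word reads $(a_i,1,s)$, where $s$ is not top. By (R3) with $t=0$, it is generated by $(*,1,s)$, $(*,0,s)$ and the strings $(l,0,s)$ with $l$ low. Apply (R1) at site $i+1$ to the strings with entry $0$. If $s=*$, then also apply (R2) at site $i+2$. This shows that $W$ is generated by words $W'$ of the forms
\[
(*,1,s),\qquad(*,a_{i+1},s'),\qquad(l,a_{i+1},s'),
\]
where $s'=s+1$ if $s$ is a number, and $s'\in\{*,a_{i+2}\}$ if $s=*$. These words satisfy
\[
\Df(W')\subseteq(\Df(W)\setminus\{i,i+1\})\cup\{i+1,i+3\}.
\]
This also holds for $n=3$, where $i+3=i$. So either $W'$ has fewer than $d$ defects, or the inclusion is an equality and Claim 1 applies to $W'$ at site $i+1$.

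\smallskip
\emph{Claim 3. If $W$ has a free descent, then $W\in\N$.}

Suppose that $d=1$. Moving the descent produces admissible words, and words with a single descent and fewer letters $1$. We conclude by induction on the number of letters $1$.

Suppose that $d\ge2$. Let the free descent be at $j$, and let the nearest preceding defect be at $j-r$. Then $1\le r\le n-2$. For $r=1$ we use Claim 2, and for $r=2$ we use Claim 1. For $r\ge3$ the defect at $j-r$ is free, and moving it does not change the sites $j-1,j,j+1$. Each resulting word has fewer than $d$ defects, or satisfies the same assumptions with $r-2$ in place of $r$. We conclude by induction on $r$.

\smallskip
Finally, $W$ has a free defect because $d<n$. If it is a descent, Claim 3 applies. If it is an ascent, moving it lowers the number of top letters and does not increase the number of defects. Induction on the number of top letters finishes the proof.
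\end{proof}

\begin{Prop}\label{full}
$\N=\T_w$.
\end{Prop}

\begin{proof}
Up to shift, $O_J\tw u$ depends only on $J$ and on the class of $u$ in $G=\Z^n/\sum\Z\rho_i$. Since $e_{i+1}=-a_ie_i$ in $G$, this group is cyclic with generator $e_1$. Its order is $a_1\cdots a_n-(-1)^n$. The class of $u$ is $m(u)e_1$, where
\[
m(u)=u_1-a_1\big(u_2-a_2(u_3-\cdots)\big).
\]
By induction on the number of brackets, $m$ maps the box $\prod_i[1,a_i]$ bijectively onto an interval of $a_1\cdots a_n$ integers. The points of the box are the words without stars.

A word with $n$ defects has letters that are alternately top and $1$. For odd $n$ there is no such word, and the box meets all classes of $G$ but one. For even $n$ the box meets all classes, and there are two such words. They differ by $\sum_{i\in P}\rho_i-\sum_{i\in Q}\rho_i$, so they lie in the same class. In both cases, Lemma \ref{rewrite} shows that $k\tw u\in\N$ for all $u$ outside a single class $g\in G$.

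By (R2), for $u$ outside $g$ we have $O_{\{1\}}\tw u\in\N$ if and only if $O_{\{1\}}\tw{u+e_1}\in\N$. These equivalences connect all classes, because a cycle remains connected when one edge is removed. The word $(*,1,\dots,1)$ is admissible, so all $O_{\{1\}}\tw u$ lie in $\N$. By (R2), all $k\tw u$ lie in $\N$. Now apply Lemma \ref{residue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loop}]
Lemma \ref{count} gives the size of $\W$. Propositions \ref{words} and \ref{even} give the formula for $\HH(T_A,T_B)$. For $A\in\W$ we have $A\sq A$, and $(A,A)$ is not cancelled. Since $\sq$ is contained in the letterwise order, the collection is strong exceptional. It is full by Lemma \ref{recover} and Proposition \ref{full}.
\end{proof}

\section{Arbitrary invertible polynomials}\label{general}

\subsection{Chains}

For chains the conjecture is a theorem of Hirano and Ouchi \cite{HO}. We include a short proof by the method above, which works over any field and gives the bound in Theorem \ref{main}.

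Let $w=x_1^{a_1}x_2+\dots+x_n^{a_n}$. The sites $1,\dots,n$ are now arranged on a line, and independent sets are required not to contain $n$. In an admissible word we also require that $W_1$ is not top. The objects $E_W$ and the relation $\sq$ are defined as before.

\begin{Prop}\label{chain}
The objects $E_W$, with $W$ admissible, form a full strong exceptional collection in $\T_w$. We have $\HH(E_A,E_B)=k$ if $A\sq B$, and $\HH(E_A,E_B)=0$ otherwise.
\end{Prop}

\begin{proof}
The proof of Proposition \ref{hom} applies with $\rho_n=a_ne_n$. Thus \eqref{carry} is read with $\kappa_0=0$, and in the degree of a solution the term $(a_n-1)\kappa_n$ becomes $(a_n-2)\kappa_n$. Table \eqref{table} is unchanged.

Suppose that a solution for $(E_A,E_B)$ has $\kappa\ne0$, and let $i$ be minimal with $\kappa_i\ne0$. Then $\delta_i=a_i\kappa_i$, so $\delta_i=-a_i$. Hence $A_i$ is top, and $i\ge2$. The proof of Lemma \ref{local}(1) gives $\delta_{i-1}<0$. But $\delta_{i-1}=0$ by the choice of $i$. So only solutions with $\kappa=0$ occur, which proves the formula.

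For fullness, we show by descending induction on $i$ that the $E_W$ generate every string $(W_1,\dots,W_{i-1},t_i,\dots,t_n)$ in which the $t_j$ are arbitrary integers, the letters $W_1,\dots,W_{i-1}$ have no defect, and $W_1$ (if present) is not top. This is clear for $i=n+1$.

Let $i\le n$. Adding a multiple of $\rho_i$, we may assume that $t_i\in[1,a_i]$. If $t_i$ is allowed as the next letter, the induction hypothesis applies. Otherwise site $i-1$ is unstarred or absent, and $t_i$ is the only forbidden number. For $i<n$ the letter $*$ is allowed as well, and (R3) reduces the assertion to allowed letters. For $i=n$, let $J$ be the set of starred sites. The module $k[x_j: j\in J\cup\{n\}]/(x_n^{a_n})$ is a quotient of $R$ by a regular sequence, hence is zero in $\T_w$. A twist of it is filtered by shifts of the strings with last entries $1,\dots,a_n$, so the forbidden one is generated by the others.

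The case $i=1$, together with Lemma \ref{residue}, gives fullness.
\end{proof}

\subsection{Sums}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{loop} and Proposition \ref{chain}, it remains to pass from $w'$ and $w''$ to their sum $w$ in disjoint sets of variables. This step is standard (see \cite{BFK}). The Jacobian algebra of $w$ is the tensor product of those of $w'$ and $w''$, and the grading group of $w$ is $(L'\oplus L'')/\Z(\vec c\,'-\vec c\,'')$. The K\"unneth formula for tensor products of matrix factorisations therefore reads
\[
\Hom(X'\otimes X'',(Y'\otimes Y'')[p])\simeq\bigoplus_{q+r=p}\Hom(X',Y'[q])\otimes_k\Hom(X'',Y''[r]).
\]
So the tensor products of the members of the two collections, ordered lexicographically, form a strong exceptional collection with morphism spaces of dimension at most one. The tensor product is exact in each variable, and the Koszul factorisation representing the residue field for $w$ is the tensor product of those for $w'$ and $w''$. Hence all twists of the residue field are generated, and the collection is full by Lemma \ref{residue}.
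\end{proof}

\section{Examples}\label{examples}

The first example illustrates the odd case.

\medskip
\noindent{\bf Example 1.} Let $w=x_1^2x_2+x_2^2x_3+x_3^2x_1$. A word is admissible if the letters $1$ and $2$ are never adjacent. There are eight such words:
\[
111;\qquad {*}11,\ 1{*}1,\ 11{*};\qquad {*}22,\ 2{*}2,\ 22{*};\qquad 222.
\]
We have $111\sq W\sq222$ for each of them. A word $A$ of the second group and a word $B$ of the third group satisfy $A\sq B$ exactly when their stars are at different sites. There are no other relations between distinct words. So $\End(T)$ has the same Cartan matrix as the incidence algebra of the lattice of subsets of a three-element set.

\medskip
The second example shows that, for even $n$, the objects $E_W$ cannot be used without mutation.

\medskip
\noindent{\bf Example 2.} Let $w=x_1^2x_2+x_2^2x_1$, a singularity of type $D_4$. The admissible words are
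\[
\mathcal Y=\{11,\ {*}1\},\qquad \mathcal X=\{2{*},\ 22\},\qquad\text{and the ordinary words }\ 1{*},\ {*}2.
\]
For the pair $(E_{2*},E_{1*})$ there is the solution $\varepsilon=(0,-1)$, $\kappa=(-1,1)$, of degree one. It corresponds to multiplication by $x_2$ on $k[x_2]$. Hence $\Hom(E_{2*},E_{1*}[1])\ne0$, and the six objects $E_W$ do not form a strong collection.

Here $X_0=2{*}$ and $Y_0={*}1$. Theorem \ref{loop} gives the full strong exceptional collection $T_{11},T_{1*},T_{*2},T_{22}$, with
\[
\big(\dim_k\Hom(T_A,T_B)\big)_{A,B}=\begin{pmatrix}1&1&1&0\\0&1&1&1\\0&0&1&1\\0&0&0&1\end{pmatrix}.
\]
The zero in the upper right corner comes from the cancelled pair $(11,22)$.

\end{document}
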